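# A short proof of the third-order law for Gaussian sources over block erasure channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mahmood recently determined when a Gaussian memoryless source can be sent over a nonstationary block erasure channel, up to a bounded remainder that is uniform in the channel. We give a short proof of both directions of his theorem at full strength. Two elementary estimates show that the optimal error probability is within $O(k^{-1/2})$ of a tail probability of a sum of independent variables. One application of the Berry–Esseen inequality then suffices.

## 1. The theorem

Logarithms are natural, and $Q$ is the standard normal tail function.

The source is $S\sim\mathcal N(0,\sigma^2I_k)$. An encoder maps $S$ to $n$ blocks of $m$ bits. Block $i$ is delivered if $B_i=1$ and erased if $B_i=0$. The variables $B_i\sim\mathrm{Bernoulli}(1-p_i)$ are independent of each other and of $S$. A decoder maps the channel output to $\hat S\in\mathbb R^k$. Codes may use private or shared randomness that is independent of the source and the erasures.

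Fix $d\in(0,\sigma^2)$. An *error* is the event $\|S-\hat S\|^2>kd$, and an *$\epsilon$-code* is a code with error probability at most $\epsilon$. Put

$$
\delta=\frac d{\sigma^2},\qquad R=\frac12\log\frac1\delta,\qquad h=m\log2,\qquad J=h\sum_{i=1}^nB_i,
$$

$$
\mu=h\sum_{i=1}^n(1-p_i),\qquad v=\Big(\frac k2+h^2\sum_{i=1}^np_i(1-p_i)\Big)^{1/2}.
$$

Thus $J$ is the number of nats delivered, and $\mu$ is its mean.

**Theorem 1** (Mahmood [1, Theorems 2 and 4]). *Let $\epsilon\in(0,1)$. There are constants $C$ and $k_0$, depending only on $\delta,\epsilon,m$, such that the following hold for all $k\ge k_0$, all $n\ge1$ and all $p_1,\dots,p_n\in[0,1]$.*

*(a) A deterministic $\epsilon$-code exists if*
$$\mu-kR\ge vQ^{-1}(\epsilon)+\tfrac12\log k+C.$$

*(b) If a possibly randomized $\epsilon$-code exists, then*
$$\mu-kR\ge vQ^{-1}(\epsilon)+\tfrac12\log k-C.$$

### Previous work

Kostina and Verdú [3] found the first two terms for general stationary source–channel pairs, with a logarithmic remainder. For compression of a Gaussian source, they placed the third-order term between $O(1)$ and $\frac12\log k+\log\log k+O(1)$ [2, Theorem 40]. Palzer and Timo [5] used spherical caps in a converse for that problem. Mahmood, Viswanathan and Du [4, Theorem 3] proved a channel-uniform converse with $-\frac12\log k$ in place of $+\frac12\log k$.

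Theorem 1 is due to Mahmood [1], and his is the only proof I know of. Tan [6] has since obtained the term $\frac12\log k$ for compression of finite-alphabet sources, using a quantitative delta method and a multivariate weighted-strip estimate.

### What is new

The contribution of this paper is the proof. The argument in [1] starts from two one-shot bounds, each involving a different *nonlinear* function of the source energy $\|S\|^2$. Most of its work goes into normal approximations for these bounds.

We instead bound both directions by the same *affine* function of the energy, using two ideas.

1. **Converse.** Enclose each distortion ball in a cylinder whose axis passes through the origin, and integrate along the axis (Lemma 3).
2. **Achievability.** Generate each codeword by shrinking an independent copy of the source, rather than drawing it from a fixed sphere. Outside a central ball, the covering probability is then bounded below pointwise by the right multiple of the source density (Lemma 4).

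The following table compares the two proofs.

| Step in [1] | Here |
|---|---|
| Incomplete-beta formula for caps, optimization over the codeword norm, and expansions of two cap probabilities (Appendices A, B, E, F) | Lemmas 3 and 4 |
| Normal approximation for nonlinear functions of the energy, by Berry–Esseen, a Chernoff bound and inverted envelope functions (Appendix B) | Not needed |
| Auxiliary logistic and exponential thresholds (Appendices D, F) | Not needed |
| A further Berry–Esseen step, after splitting a Gaussian into arbitrarily many summands (Appendices D, F) | One direct application, the only one in the proof |
| Separate inversions for the two directions (Appendices D, F) | One inversion |

We keep three ingredients from [1]. They are the first-match encoding and decoding rules (see also [4, 7]), the count of decoder outputs for a given erasure pattern, and the inequality $\operatorname{Var}J\le h\mu$. Everything we need about them is proved below. We do not use the computable one-shot bounds [1, Theorems 1 and 3], and we do not claim to improve them numerically.

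Beyond elementary probability and geometry, we use two classical results.

**Stirling's formula** [11, (5.6.1)]. For $x>0$, we have $\Gamma(x+1)=\sqrt{2\pi x}\,(x/e)^xe^{\theta}$ with $0<\theta<1/(12x)$.

**Berry–Esseen inequality** [12, §XVI.5]. If the $\xi_i$ are finitely many independent centered variables with total variance $v^2>0$, then for all real $x$,
$$\Big|\,\mathbb P\Big[\sum\xi_i>xv\Big]-Q(x)\Big|\le 6v^{-3}\sum\mathbb E|\xi_i|^3.$$

## 2. Reduction to a sum of independent variables

By scaling, take $\sigma=1$. Assume $k\ge2$. Let $\beta=1-\delta$, let $\varphi$ be the density of $S$, and put

$$
a=\sqrt{k\delta},\qquad A=\frac{(\pi a^2)^{(k-1)/2}}{\Gamma((k+1)/2)}.
$$

Here $a$ is the radius of a distortion ball, and $A$ is the volume of a $(k-1)$-dimensional ball of that radius. Define

$$
\imath(s)=-\log\big(A\varphi(s)\big)=b+\tfrac12\big(\|s\|^2-k\big),\qquad b=\tfrac k2\log(2\pi e)-\log A. \tag{1}
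$$

Up to a shift depending only on $k$ and $\delta$, this is the tilted information of [2]. Stirling's formula at $x=(k-1)/2$ gives
$$A=\Big(2\pi e\delta\,\frac{k}{k-1}\Big)^{(k-1)/2}\frac{e^{-\theta}}{\sqrt{\pi(k-1)}}.$$
Hence

$$
b=kR+\tfrac12\log k+O(1), \tag{2}
$$

where the $O(1)$ term is bounded in terms of $\delta$ alone.

Let $\epsilon^*$ be the infimum of the error probability over all codes. By averaging, the infimum over deterministic codes is the same.

**Proposition 2.** *For all $k\ge2$ and all channel parameters,*
$$
\big|\,\epsilon^*-\mathbb P[\imath(S)>J]\,\big|\le\frac8{\beta^2k}+\sqrt{\frac8{\delta\beta k}}.
$$

This is trivial if $\beta^2k<8$. For the rest of this section assume $\beta^2k\ge8$, so in particular $k\ge\beta k\ge8$. Let

$$
T=\{s:\|s\|^2\ge a^2+\beta k/2\}.
$$

We have $a^2+\beta k/2=k-\beta k/2$, and $\|S\|^2$ has mean $k$ and variance $2k$. Chebyshev's inequality therefore gives

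$$
\mathbb P[S\notin T]\le\frac8{\beta^2k}. \tag{3}
$$

### No codeword covers much

**Lemma 3.** *For every $z\in\mathbb R^k$ and every real $j$,*
$$
\mathbb P\big[\|S-z\|\le a,\ S\in T,\ \imath(S)>j\big]\le\sqrt{\frac8{\beta k}}\;e^{-j}.
$$

*Proof.* Rotate so that $z$ lies on the first axis, and write $s=(u,y)\in\mathbb R\times\mathbb R^{k-1}$. On the event in question $\|y\|\le a$, and so $u^2=\|s\|^2-\|y\|^2\ge\beta k/2$.

Fix $y$. On each of the half-lines $u>0$ and $u<0$, substitute $x=\imath(u,y)$. By (1), $|dx/du|=|u|$ and $\varphi=e^{-x}/A$. The integral of $\varphi(u,y)$ over the admissible values of $u$ is thus at most
$$
\frac2{\sqrt{\beta k/2}}\int_j^\infty\frac{e^{-x}}A\,dx=\sqrt{\frac8{\beta k}}\;\frac{e^{-j}}A.
$$
Now integrate over $\{\|y\|\le a\}$, which has volume $A$. ∎

### A random codeword covers enough

Let $S'$ be an independent copy of $S$, and define

$$
Z=G\Theta,\qquad G=\sqrt{\max\{\|S'\|^2-a^2,\,0\}},\qquad \Theta=\frac{S'}{\|S'\|}. \tag{4}
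$$

The direction $\Theta$ is uniform on the unit sphere and independent of $\|S'\|$. Treating norm and direction separately is classical in Gaussian quantization [9, 10]. What matters here is the law of the norm.

**Lemma 4.** *For every $s\in T$,*
$$
\rho(s):=\mathbb P\big[\|s-Z\|\le a\big]\ge\sqrt{\frac{\delta\beta}8}\;e^{-\imath(s)}.
$$

*Proof.* Let $r=\|s\|$ and $g=\sqrt{r^2-a^2}$. Since $s\in T$, we have $g^2\ge\beta k/2\ge4$ and
$$\frac{g^2}{r^2}\ge\frac{\beta k/2}{a^2+\beta k/2}\ge\frac\beta2.$$
Consider the independent events
$$
E_1=\big\{\,\big|\|S'\|^2-r^2\big|\le\sqrt\delta\,g\,\big\},\qquad E_2=\big\{\langle s,\Theta\rangle\ge\sqrt{g^2+\delta}\,\big\}.
$$

*Together they imply covering.* On $E_1$ we have $\|S'\|^2-a^2\ge g^2-g\ge g^2/4$. So $G\ge g/2$ and $|G^2-g^2|\le\sqrt\delta\,g\le2\sqrt\delta\,G$. It follows that
$$
(G^2+g^2)^2=4G^2g^2+(G^2-g^2)^2\le4G^2(g^2+\delta).
$$
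On $E_1\cap E_2$ this gives $G^2+g^2\le2G\langle s,\Theta\rangle$, and hence
$$
\|s-Z\|^2=r^2+G^2-2G\langle s,\Theta\rangle\le r^2-g^2=a^2.
$$

*Probability of $E_2$.* Let $\omega$ be the area of the sphere of radius $r$ in $\mathbb R^k$. The event $E_2$ says that $r\Theta$ lies in a cap of this sphere. The flat base of the cap has squared radius $r^2-g^2-\delta=a^2(1-1/k)$. A cap has at least the area of its base, since it projects onto it. Therefore
$$
\mathbb P[E_2]\ge\Big(1-\frac1k\Big)^{(k-1)/2}\frac A\omega\ge e^{-1/2}\frac A\omega.
$$

*Probability of $E_1$.* The density of $\|S'\|^2$ is $f(w)\propto w^{k/2-1}e^{-w/2}$, and polar coordinates give $f(r^2)=\omega\varphi(s)/(2r)$. Let $0\le t\le\sqrt\delta\,g$. Since $r^2=g^2+a^2\ge2ga$, we have $t/r^2\le1/(2\sqrt k)$. The arithmetic–geometric mean inequality and Bernoulli's inequality give
$$
\frac{f(r^2+t)+f(r^2-t)}{2f(r^2)}\ge\Big(1-\frac{t^2}{r^4}\Big)^{(k-2)/4}\ge\Big(1-\frac1{4k}\Big)^{k/4}\ge\frac{15}{16}.
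$$
Integrating over $t$, we obtain
$$
\mathbb P[E_1]\ge\frac{15}{16}\,\sqrt\delta\;\frac gr\;\omega\varphi(s)\ge\frac{15}{16}\sqrt{\frac{\delta\beta}2}\;\omega\varphi(s).
$$

Multiply the two bounds. The area $\omega$ cancels, $A\varphi(s)=e^{-\imath(s)}$, and $\frac{15}{16}e^{-1/2}>\frac12$. ∎

### Proof of Proposition 2

*Lower bound on $\epsilon^*$.* Take a deterministic code and condition on the erasure pattern. This fixes $J$ and leaves the law of $S$ unchanged. The decoder now has at most $e^J$ possible outputs, and success requires $S$ to lie within distance $a$ of one of them.

Apply Lemma 3 with $j=J$ to each output, sum the bounds, and average over the pattern. This gives
$$
\mathbb P[\text{success}]\le\mathbb P[S\notin T]+\mathbb P[\imath(S)\le J]+\sqrt{\frac8{\beta k}}.
$$
The lower bound follows from (3) and $\delta<1$.

*Upper bound on $\epsilon^*$.* The encoder and decoder share a random list $(Z_1,X_1),(Z_2,X_2),\dots$. Each $Z_\ell$ has the law (4), each $X_\ell$ is a uniform channel input, and all these variables are independent.

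- The encoder sends $X_I$, where $I$ is the first index with $\|S-Z_I\|\le a$. It takes $I=1$ if there is none.
- The decoder outputs $Z_\ell$ for the first $\ell$ such that $X_\ell$ agrees with all delivered blocks. It outputs $0$ if there is none.

Condition on $S=s\in T$ and on the erasure pattern. Then $I$ is geometric with mean $1/\rho(s)$ and is independent of the $X_\ell$. An error requires one of $X_1,\dots,X_{I-1}$ to agree with $X_I$ on the delivered blocks. Given $I$, each does so with probability $e^{-J}$. By the union bound and Lemma 4, the conditional error probability is at most
$$
\frac{e^{-J}}{\rho(s)}\le\sqrt{\frac8{\delta\beta}}\;e^{\imath(s)-J}.
$$
Use this bound when $s\in T$ and $\imath(s)\le J$, and the bound $1$ otherwise:
$$
\epsilon^*\le\mathbb P[S\notin T]+\mathbb P[\imath(S)>J]+\sqrt{\frac8{\delta\beta}}\;\mathbb E\big[e^{\imath(S)-J}\,\mathbf 1\{\imath(S)\le J\}\big]. \tag{5}
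$$

It remains to bound the expectation, which we do in the manner of [8, Lemma 47]. The variable $\imath(S)$ is a translate of $\|S\|^2/2$, whose density is $w^xe^{-w}/\Gamma(x+1)$ with $x=k/2-1$. This density peaks at $w=x$. By Stirling's formula it is at most $(\pi(k-2))^{-1/2}\le k^{-1/2}$.

Since $J$ is independent of $S$, the expectation in (5) is at most $k^{-1/2}\int_{-\infty}^0e^t\,dt=k^{-1/2}$. The upper bound follows from (3). ∎

## 3. Proof of Theorem 1

By (1),
$$
\imath(S)-J=(b-\mu)+\sum_{i=1}^k\frac{S_i^2-1}2-\sum_{i=1}^nh\,(B_i-\mathbb EB_i).
$$
The $k+n$ random summands are independent and centered, with total variance $v^2\ge k/2$. Each summand $\xi$ satisfies $\mathbb E|\xi|^3\le(3+h)\,\mathbb E\xi^2$. For a channel summand this holds because $|\xi|\le h$. A source summand has $\mathbb E\xi^2=1/2$ and $\mathbb E\xi^4=15/4$, so Cauchy–Schwarz gives $\mathbb E|\xi|^3\le\sqrt{15/8}<3/2$.

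The Berry–Esseen error is therefore at most $6(3+h)/v\le6(3+h)\sqrt{2/k}$. Together with Proposition 2, this yields

$$
\Big|\,\epsilon^*-Q\Big(\frac{\mu-b}v\Big)\Big|\le\frac D{\sqrt k}, \tag{6}
$$

where $D>0$ depends only on $\delta$ and $m$.

Let $q=Q^{-1}(\epsilon)$ and $L=2D/|Q'(q)|$. Since $Q$ is differentiable at $q$, there is $k_0=k_0(\delta,\epsilon,m)\ge2$ such that for $k\ge k_0$,

$$
Q\Big(q+\frac L{\sqrt k}\Big)<\epsilon-\frac D{\sqrt k},\qquad Q\Big(q-\frac L{\sqrt k}\Big)>\epsilon+\frac D{\sqrt k}. \tag{7}
$$

Put $\Delta=\mu-b-qv$. There are three cases.

1. If $\Delta\ge Lv/\sqrt k$, then $\epsilon^*<\epsilon$ by (6) and (7). A deterministic $\epsilon$-code exists.
2. If $\Delta\le-Lv/\sqrt k$, then $\epsilon^*>\epsilon$ by (6) and (7). No $\epsilon$-code exists.
3. If $|\Delta|<Lv/\sqrt k$, then $\mu\le b+(|q|+L)v$. Since $p_i(1-p_i)\le1-p_i$,
$$
v^2\le\frac k2+h\mu\le\frac k2+hb+\frac{h^2(|q|+L)^2}2+\frac{v^2}2.
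$$
By (2), this gives $v\le K\sqrt k$ for some positive $K=K(\delta,\epsilon,m)$. Hence $|\Delta|<LK$.

So $\Delta\ge LK$ forces case 1, and $\Delta\le-LK$ forces case 2. Both parts of Theorem 1 follow with
$$
C=LK+\sup_{k\ge2}\big|b-kR-\tfrac12\log k\big|,
$$
which is finite by (2) and depends only on $\delta,\epsilon,m$. ∎

**Remark.** The proof of Proposition 2 uses only that the erasure pattern is independent of the source and the code. The proposition therefore holds, with the same explicit constants, for arbitrarily correlated erasures and blocks of unequal lengths. In that setting $J$ is $\log2$ times the number of delivered bits.
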